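# A short proof of the Gesztesy–Sakhnovich theorem on matrix Schrödinger operators with prescribed finite-band spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gesztesy and Sakhnovich showed that certain explicit algebraic matrix functions are the Weyl matrices of a reflectionless $m\times m$ Schrödinger operator with prescribed finite-band spectrum of multiplicity $2m$. We prove their theorem without inverse spectral theory. The data define a point in a compact set of matrix polynomials, and a quadratic vector field preserves this set. The potential is an affine function of the orbit.

## 1. Introduction

**Known results.** The theorem below is the main result of Gesztesy and Sakhnovich [GS, Theorems 4.5 and 4.8], together with their stationary KdV equation [GS, Theorem 5.6]. Their proof extends Levitan's scalar construction [L, Ch. 8]. It applies Rofe-Beketov's matrix Gelfand–Levitan theorem [RB] on two half-lines, joins the resulting potentials, and then establishes regularity. The sequel [BGMS] quotes this construction. I know of no other proof for general, noncommuting matrix data.

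**What is new.** We give a proof that replaces each of the substantial tools in [GS] by an elementary argument.

| Task | In [GS] | Here |
|---|---|---|
| Existence of the potential $Q$ | Gelfand–Levitan theory [RB], with hypotheses checked using [L, Lemma 8.3.2] | An ODE on a compact set |
| Limit point property | Matrix Povzner–Wienholtz theorem, deferred to [CG2] | $Q$ is bounded |
| Polynomial structure at every $x$; smoothness at the junction | High-energy asymptotics [CG1] and inverse theory again | True by construction |
| Boundedness of $Q$ | Markus–Matsaev factorization of pencils | Intermediate value theorem |
| Stationary KdV equation | Differentiable asymptotic expansions and Lax pairs | One coefficient of a Laurent series |

From spectral theory we use only the standard direct facts listed in Section 2, which the original proof also needs. The argument gives in addition a sharp bound on $Q$.

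**Credit.** Constructing finite-gap potentials from an autonomous ODE is a classical idea for scalar equations. See Marchenko [M], Dubrovin [D], Kotlyarov and Its [KI], and the Neumann-system approach of Moser and Veselov, revisited in [KM]. Our matrix ODE appears in [GS, Lemma 5.8], where both the equation and its global solvability are deduced from the potential already constructed. Locating the zeros of $f^*F(z)f$ is also an idea used in [GS]. The point here is that positivity of one $2m\times2m$ matrix is visibly preserved by the ODE and forces compactness. This allows us to start from the ODE.

## 2. Background and statement

Scalars stand for multiples of the identity matrix, and a prime means $d/dx$. Put $A^\sharp(z)=A(\bar z)^*$. A matrix function is *Herglotz* if it is holomorphic with nonnegative imaginary part in the upper half-plane.

### Standard facts

Let $Q$ be a bounded continuous Hermitian $m\times m$ function on $\mathbb R$ with $Q\ge b$, and let $\tau=-d^2/dx^2+Q$. See [GWZ] for (W1) and (W2), and [GT] for (W3).

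**(W1)** The expression $\tau$ is limit point at $\pm\infty$. Its maximal operator $L$ in $L^2(\mathbb R;\mathbb C^m)$ and its half-line Dirichlet operators are self-adjoint. For $z\notin[b,\infty)$ there are unique matrices $M_\pm(z,x)$, the half-line Weyl matrices, such that a solution of $\tau\psi=z\psi$ is square integrable near $\pm\infty$ exactly when $\psi'(x)=M_\pm(z,x)\psi(x)$. They are holomorphic in $z$, and $\pm M_\pm$ are Herglotz.

**(W2)** With $W=M_--M_+$, the full-line Weyl matrix
$$
\mathcal M=\begin{pmatrix}W^{-1}&\frac12W^{-1}(M_-+M_+)\\ \frac12(M_-+M_+)W^{-1}&M_\pm W^{-1}M_\mp\end{pmatrix}
$$
is Herglotz for each $x$. If $\Omega$ is its measure, then $L$ is unitarily equivalent to multiplication by $\lambda$ in $L^2(\mathbb R,d\Omega)$.

**(W3)** A Herglotz function with $N(i\eta)=o(\eta)$ as $\eta\to\infty$ has the form
$$
N(z)=\operatorname{Re}N(i)+\int\Big(\frac1{\lambda-z}-\frac{\lambda}{1+\lambda^2}\Big)d\Omega(\lambda),\qquad \Omega\ge0 .
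$$
Its atoms are $\Omega(\{\mu\})=\lim_{\eta\downarrow0}(-i\eta)N(\mu+i\eta)$. On any open interval to which $N$ extends continuously, $d\Omega=\pi^{-1}\operatorname{Im}N(\lambda+i0)\,d\lambda$.

### Notation

Fix $m,n\ge1$ and $E_0<\dots<E_{2n}$. The bands are $B_j=[E_{2j},E_{2j+1}]$ for $0\le j<n$ and $B_n=[E_{2n},\infty)$. Their union is $\Sigma$, with interior $\Sigma^\circ$. The closed gaps are $\Delta_j=[E_{2j-1},E_{2j}]$ for $1\le j\le n$, and $\gamma$ is their total length. Using principal square roots, set
$$
R(z)=\prod_{\ell=0}^{2n}(z-E_\ell),\qquad w(z)=(-1)^n\prod_{\ell=0}^{2n}\sqrt{E_\ell-z}.
$$
On $B_j$ put $\sigma=(-1)^{n-j}$ and $r=\sigma\sqrt R$.

The function $w$ extends holomorphically to $\mathbb C\setminus\Sigma$. It is real, with alternating signs, on the $n+1$ components of $\mathbb R\setminus\Sigma$. Moreover,
$$
w^2=-R,\qquad w(\lambda\pm i0)=\mp i\,r(\lambda)\quad(\lambda\in\Sigma).\tag{1}
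$$
The branch of $R^{1/2}$ in [GS] is $iw$, and their $\mathcal G_2,\mathcal G_1$ are our $G,G^\sharp$. By translation we take their base point to be $x_0=0$.

**Theorem.** *Let $F^0$ be a monic $m\times m$ matrix polynomial of degree $n$ such that $F^0/w$ is Herglotz. Let $\mu_k$ be the distinct zeros of $\det F^0$, choose any signs $\varepsilon_k=\pm1$, and put*
$$
\Gamma_k=\lim_{\eta\downarrow0}i\eta\,w(\mu_k+i\eta)F^0(\mu_k+i\eta)^{-1},\qquad S(z)=\sum_k\frac{\varepsilon_k\Gamma_k}{z-\mu_k},
$$
$$
G^0=F^0S,\qquad H^0=R\,(F^0)^{-1}+SF^0S .
$$
*There are a Hermitian potential $Q$ on $\mathbb R$ and matrix polynomials $F(\cdot,x),G(\cdot,x),H(\cdot,x)$, equal to $F^0,G^0,H^0$ at $x=0$, with the following properties.*

**(a)** *$Q$ is real analytic, all its derivatives are bounded, and $\|Q(x)-E_0\|\le\gamma$. In particular, $\tau$ is limit point at $\pm\infty$.*

**(b)** *$F=F^\sharp$ and $H=H^\sharp$ are monic of degrees $n$ and $n+1$, and $\deg G\le n-1$. Both $F$ and $H$ are strongly hyperbolic: for every unit vector $f$, the polynomials $f^*Ff$ and $f^*Hf$ have one zero in each $\Delta_j$, and the remaining zero of $f^*Hf$ lies in $(-\infty,E_0]$. The identities (4) and the equations (8) below hold.*

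**(c)** *For every $x$, the half-line Weyl matrices are*
$$
M_\pm=-F^{-1}(G\pm w).
$$
*They satisfy $M_\pm'+M_\pm^2=Q-z$ and the reflectionless condition $M_+(\lambda+i0,x)=M_-(\lambda-i0,x)$ on $\Sigma^\circ$. Moreover $\Gamma_k\ge0$ and, for a Hermitian matrix $C$,*
$$
\pm M_\pm(z,0)=C+\frac1\pi\int_\Sigma r(\lambda)F^0(\lambda)^{-1}\Big(\frac1{\lambda-z}-\frac\lambda{1+\lambda^2}\Big)d\lambda-\sum_k\frac{(1\pm\varepsilon_k)\Gamma_k}{z-\mu_k}.\tag{2}
$$

**(d)** *For every $x$, the full-line Weyl matrix and its measure are*
$$
\mathcal M=\frac{K}{2w},\qquad d\Omega=\mathbf 1_{\Sigma^\circ}\frac{K}{2\pi r}\,d\lambda,\qquad\text{where } K=\begin{pmatrix}F&-G\\-G^\sharp&H\end{pmatrix}.\tag{3}
$$
*The spectrum of $L$ is $\Sigma$. It is purely absolutely continuous, of uniform multiplicity $2m$.*

**(e)** *$Q$ solves the $n$th stationary matrix KdV equation (12).*

Two slips in the printed statement of [GS] have been corrected here; see Remark 2.

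## 3. Proof of (a)–(d)

### Step 1. A compact set

Let $\mathcal A$ be the finite-dimensional real affine space of block matrix polynomials $K$ as in (3), with
$$
F=F^\sharp=z^n+F_1z^{n-1}+\cdots,\qquad H=H^\sharp=z^{n+1}+H_1z^n+\cdots,\qquad\deg G\le n-1 .
$$
Put $J=\begin{pmatrix}0&-I\\I&0\end{pmatrix}$ and define
$$
Q(K)=F_1-H_1,\qquad\mathcal K=\{K\in\mathcal A:\ (KJ)^2=-R,\ \ \sigma K\ge0\text{ on }\Sigma\}.
$$
Since $KJ=\begin{pmatrix}-G&-F\\H&G^\sharp\end{pmatrix}$, the condition $(KJ)^2=-R$ means
$$
FH-G^2=HF-(G^\sharp)^2=R,\qquad GF=FG^\sharp,\qquad HG=G^\sharp H.\tag{4}
$$

**Lemma 1.** *Let $P=P^\sharp$ be a monic matrix polynomial of degree $n$ or $n+1$ with $\sigma P\ge0$ on $\Sigma$, and let $f$ be a unit vector. The zeros of $f^*Pf$ are simple. There is one in each $\Delta_j$ and, for degree $n+1$, one more in $(-\infty,E_0]$. For degree $n$, the matrix $P(z)$ is invertible outside $\bigcup_j\Delta_j$.*

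*Proof.* The real polynomial $p=f^*Pf$ satisfies $p(E_{2j-1})p(E_{2j})\le0$, so it vanishes in each $\Delta_j$. For degree $n+1$, the function $(-1)^np$ is nonnegative at $E_0$ and negative near $-\infty$, which gives another zero. These intervals are disjoint, so all zeros are accounted for. Finally, $P(z)f=0$ implies $p(z)=0$. ∎

**Lemma 2.** *The set $\mathcal K$ is compact, and $\|Q(K)-E_0\|\le\gamma$ on it.*

*Proof.* Clearly $\mathcal K$ is closed. Let $K\in\mathcal K$. The coefficient of $z^{2n}$ in $FH-G^2=R$ gives
$$
F_1+H_1=-\sum_\ell E_\ell.\tag{5}
$$
Lemma 1 applies to $F$ and $H$. For a unit vector $f$, all but one of the $2n+1$ zeros of $f^*Ff$ and $f^*Hf$ therefore lie in the closed gaps. By (5), the sum of all these zeros is $\sum E_\ell$. So all of them are bounded, uniformly in $f$ and $K$. The coefficients of $F$ and $H$ are Hermitian, hence they are bounded too.

On $[E_0,E_1]$ we have $\sigma K\ge0$, so $\|K\|\le|\operatorname{tr}F+\operatorname{tr}H|$ is uniformly bounded there. This bounds the coefficients of $K$, since its degree is fixed.

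Finally, if $\zeta_j\in\Delta_j$ are the zeros of $f^*Ff$, then (5) gives
$$
f^*Q(K)f=E_0+\sum_{j=1}^n(E_{2j-1}+E_{2j}-2\zeta_j).\tag{6}
$$
The $j$th summand has modulus at most the length of $\Delta_j$, and $Q(K)$ is Hermitian. ∎

### Step 2. The data define a point of $\mathcal K$

In this step we omit the superscript $0$. We first show that
$$
F=F^\sharp,\qquad\sigma F\ge0\ \text{ on }\Sigma.\tag{7}
$$
For a unit vector $f$, write $f^*Ff=p+iq$ with real polynomials $p,q$. Then $\deg q<n$. The Herglotz property gives $q/w\ge0$ on $\mathbb R\setminus\Sigma$. A nonzero $q$ would change sign at least $n$ times, so $q=0$. Thus $F=F^\sharp$. On $\Sigma^\circ$, the Herglotz property and (1) now give $F/r\ge0$, proving (7).

By Lemma 1, each $\mu_k$ lies in a closed gap. We claim that $F^{-1}$ has a simple pole at $\mu=\mu_k$. Suppose the order is $s\ge2$. Choose $v$ so that the locally holomorphic function $u(z)=(z-\mu)^sF(z)^{-1}v$ has $f=u(\mu)\ne0$. Since $Fu=(z-\mu)^sv$,
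$$
F(\mu)f=0,\qquad\partial_zF(\mu)f+F(\mu)\,\partial_zu(\mu)=0 .
$$
Multiply the second equation by $f^*$ and use $f^*F(\mu)=0$. It follows that $f^*Ff$ has a multiple zero, contrary to Lemma 1.

Thus $\Gamma_k=w(\mu_k)\operatorname{res}_{\mu_k}F^{-1}$, where $w(\mu_k)$ is real and is read as $0$ at a band edge. In particular $\Gamma_k$ is Hermitian, so $S=S^\sharp$ and $H=H^\sharp$.

Near $\mu_k$ we can write $S=aF^{-1}+T$, with $a=\varepsilon_kw(\mu_k)$ and $T$ holomorphic. Then
$$
G=a+FT,\qquad H=(R+a^2)F^{-1}+2aT+TFT .
$$
Both are holomorphic at $\mu_k$, because $a^2=-R(\mu_k)$. The rational functions $G$ and $H$ are therefore polynomials. Since $S=O(1/z)$ at infinity, $\deg G\le n-1$ and $H$ is monic of degree $n+1$.

The identities (4) follow at once from $G=FS$, $G^\sharp=SF$ and $H=RF^{-1}+SFS$. Also,
$$
K=\begin{pmatrix}I&0\\-S&I\end{pmatrix}\begin{pmatrix}F&0\\0&RF^{-1}\end{pmatrix}\begin{pmatrix}I&-S\\0&I\end{pmatrix}.
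$$
On $\Sigma^\circ$ we have $\sigma F>0$ and $R>0$, hence $\sigma K>0$. By continuity $\sigma K\geq 0$ on $\Sigma$. So the data define a point $K^0\in\mathcal K$.

### Step 3. The flow

Consider the autonomous equation
$$
K'=UK+KU^\sharp,\qquad U=\begin{pmatrix}0&I\\Q-z&0\end{pmatrix},\qquad Q=Q(K).
$$
In blocks it reads
$$
F'=-G-G^\sharp,\qquad G'=F(z-Q)-H,\qquad H'=(z-Q)G+G^\sharp(z-Q).\tag{8}
$$
The choice $Q=F_1-H_1$ cancels the $z^n$ term in $G'$. So the three right-hand sides have degrees at most $n-1$, $n-1$ and $n$. The first and third are invariant under $\sharp$. Hence (8) is a quadratic vector field on $\mathcal A$.

Let $K(\cdot,x)$ be its maximal solution with initial value $K^0$, and **define** $Q(x)=Q(K(\cdot,x))$. Both are real analytic in $x$.

Let $\Phi(z,x)$ solve $\Phi'=U\Phi$ with $\Phi(z,0)=I$. This matrix propagates the Cauchy data $(\psi,\psi')$ of solutions of $\tau\psi=z\psi$. Since $U^\sharp J+JU=0$, we have $\Phi^\sharp J\Phi=J$. For fixed $z$, both $K$ and $\Phi K^0\Phi^\sharp$ solve the linear equation $Y'=UY+YU^\sharp$ with the same initial value. Therefore
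$$
K=\Phi K^0\Phi^\sharp,\qquad KJ=\Phi\,(K^0J)\,\Phi^{-1}.\tag{9}
$$
The first formula shows that $\sigma K\ge0$ persists on $\Sigma$. The second shows that $(KJ)^2=-R$ persists. Thus the solution stays in the compact set $\mathcal K$, and so it exists for all $x\in\mathbb R$.

Every derivative of $Q$ is a polynomial in the coefficients of $K$, hence bounded. Together with Lemmas 1 and 2 and (W1), this proves (a) and (b).

### Step 4. The Weyl matrices

For $z\notin[E_0,\infty)$ define $X_\pm(z,x)=-F^{-1}(G\pm w)$. Since $(KJ)^2=w^2\ne0$, the space $\mathbb C^{2m}$ is the direct sum of the two spaces $\ker(KJ\mp w)$.

The first block row of $KJ$ is $(-G,-F)$. So $\ker(KJ\mp w)$ is contained in the graph $\{(u,X_\pm u):u\in\mathbb C^m\}$. Each graph has dimension $m$, so both inclusions are equalities. By (9), $\Phi$ maps these eigenspaces at $0$ onto those at $x$. Consequently, *a solution of $\tau\psi=z\psi$ that satisfies*
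$$
\psi'=X_\pm\psi\tag{10}
$$
*at one point satisfies it everywhere.*

Take $z=-\kappa^2$ with $\kappa\to+\infty$. We have $w=\kappa z^n(1+O(1/z))$, and the coefficients of $F$ and $G$ are bounded in $x$. Hence
$$
X_\pm(-\kappa^2,x)=\mp\kappa+O(1/\kappa)\qquad\text{uniformly in }x\in\mathbb R .
$$
For large $\kappa$, every solution of (10) therefore satisfies
$$
\pm(|\psi|^2)'=\pm2\operatorname{Re}(\psi^*X_\pm\psi)\le-\kappa|\psi|^2,
$$
and so decays exponentially at $\pm\infty$. By (W1), $X_\pm=M_\pm$ for all sufficiently negative $z$. By the identity theorem, they agree on all of $\mathbb C\setminus[E_0-\gamma,\infty)$.

Differentiating (10) gives the Riccati equation in (c). The reflectionless condition follows from (1), because $F$ is invertible on $\Sigma^\circ$.

To obtain (2), apply (W3) at $x=0$ to the Herglotz function $\frac12(M_+-M_-)=-wF^{-1}$. It is $O(|z|^{1/2})$ at infinity and has continuous boundary values off a finite set. Its measure consists of the density $rF^{-1}/\pi$ on $\Sigma^\circ$ and the atoms $\Gamma_k$ at $\mu_k$. Thus $\Gamma_k\ge0$, and adding $\mp S$ gives (2). This proves (c).

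### Step 5. The spectrum

We have $W=2wF^{-1}$ and $M_-+M_+=-2F^{-1}G$. Substitution in (W2), followed by (4), gives
$$
\mathcal M=\frac1{2w}\begin{pmatrix}F&-G\\-F^{-1}GF&F^{-1}(G^2-w^2)\end{pmatrix}=\frac K{2w}.
$$
This function is Hermitian on $\mathbb R\setminus\Sigma$ and has continuous boundary value $iK/(2r)$ on $\Sigma^\circ$. At a band edge it is $O(|z-E_\ell|^{-1/2})$, so there is no atom there. Now (W3) gives (3).

On $\Sigma^\circ$ the density $\rho=K/(2\pi r)$ is nonnegative. It is also invertible, because $(KJ)^2=-R\neq0$. Thus $u\mapsto\rho^{1/2}u$ is a unitary map from $L^2(\mathbb R,d\Omega)$ onto $L^2(\Sigma,d\lambda;\mathbb C^{2m})$. By (W2), $L$ is unitarily equivalent to multiplication by $\lambda$ in the latter space. This proves (d). ∎

## 4. Proof of (e)

We first recall the definition of the hierarchy. The equation $Y'+Y^2=Q+t^2$ has a unique formal solution $Y(t)=t+\sum_{j\ge1}a_jt^{-j}$, given by
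$$
2a_1=Q,\qquad 2a_{j+1}=-a_j'-\sum_{i=1}^{j-1}a_ia_{j-i}.
$$
With $z=-t^2$, define universal differential polynomials $\widehat R_k$ in $Q$ by
$$
2t\,\big(Y(t)-Y(-t)\big)^{-1}=\sum_{k\ge0}\widehat R_kz^{-k}.\tag{11}
$$
These are the polynomials used in [GS], with $t=iz^{1/2}$. The first three are $\widehat R_0=I$, $\widehat R_1=\frac12Q$ and $\widehat R_2=\frac38Q^2-\frac18Q''$. For large $|z|$ let
$$
c(z)=\prod_\ell(1-E_\ell/z)^{1/2}=\sum_{k\ge0}c_kz^{-k}.
$$
The assertion in (e) is
$$
\sum_{\ell=0}^nc_{n-\ell}\,\widehat R_{\ell+1}'=0.\tag{12}
$$

To prove it, consider
$$
Y(t,x)=F(z,x)^{-1}\big(tz^nc(z)-G(z,x)\big),\qquad z=-t^2 .
$$
Outside a fixed disk, this function is holomorphic in $t$ and smooth in $x$, and it equals $t+O(1/t)$. Since $w=\sqrt{-z}\,z^nc(z)$, it equals $M_-(z,x)$ for large positive $t$. Hence it solves $Y'+Y^2=Q+t^2$.

Its Laurent coefficients are Cauchy integrals and can be differentiated in $x$. Its Laurent series is therefore the formal solution above. Since $Y(t)-Y(-t)=2tz^nc(z)F^{-1}$, equation (11) becomes
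$$
z^{-n}F(z,x)=c(z)\sum_{k\ge0}\widehat R_k(x)z^{-k}.
$$
The left side has no $z^{-n-1}$ term, so $\sum_{k=0}^{n+1}c_{n+1-k}\widehat R_k=0$. Differentiating gives (12). ∎

## 5. Remarks

**1. Examples and sharpness.** The proof uses the Herglotz hypothesis only through (7). By (d), condition (7) in turn implies that $F^0/w$ is Herglotz, so the two conditions are equivalent.

Condition (7) holds for $F^0=\prod_j(z-\zeta_j)I$ with $\zeta_j\in\Delta_j$. If the $\zeta_j$ lie in the open gaps, it persists under small Hermitian perturbations of the lower coefficients. For $m,n\ge2$ this gives noncommuting data. Taking $\zeta_j=E_{2j-1}$ in (6) gives $Q(0)=E_0+\gamma$, so the bound in (a) is sharp.

**2. Two corrections to the printed statement.** First, "degree $n-1$" for $G$ in [GS, Theorem 4.8] must mean "degree at most $n-1$", as in their Lemma 4.3. Indeed, $G^0=0$ when all $\mu_k$ are band edges.

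Second, [GS] print $\mathcal M$ with its two diagonal blocks interchanged. The formulas for the four individual blocks are the same as ours. We use the standard arrangement, as in [GWZ] and [GNWZ], because the printed one need not be Herglotz.

To see this, take $m=n=2$ and $F^0=z^2+F_1z+F_2$ as in Remark 1, with $F_1F_2\ne F_2F_1$ and all $\mu_k$ in the open gaps. At $z=E_{2n}$ and $x=0$ we have $R=0$ and $F>0$. Positivity of the printed matrix there would require
$$
0\le H-GF^{-1}G^*=F^{1/2}(VV^*-V^*V)F^{1/2},\qquad V=F^{-1/2}SF^{1/2}.
$$
Since $VV^*-V^*V$ has trace zero, $V$ would be normal. Its spectrum is real, so it would be Hermitian, which means $SF=FS$ at $E_{2n}$. If this held for every choice of signs, then every $\Gamma_k$, and hence every $F^0(z)^{-1}$, would commute with $F^0(E_{2n})$. That forces $F_1F_2=F_2F_1$, a contradiction.
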